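# Exact heating and Zeno laws for the entanglement speed of a spin chain with a noisy impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the XX chain in its ground state, with one spin driven by white or Ornstein–Uhlenbeck noise of strength $\kappa$ and correlation time $\tau$. We prove that the entanglement entropy across the impurity grows linearly along almost every trajectory, at a deterministic speed that is positive for all $\kappa>0$. At weak noise the speed behaves as $\kappa\ln(1/\kappa)$. At strong noise it decays as $\kappa^{-1}$ for white noise and as $\kappa^{-1/2}$ for every $\tau>0$. All prefactors are obtained in closed form. We also prove that the Zeno crossover moves to arbitrarily strong noise as $\tau$ grows.

## 1. Introduction

A dissipative impurity heats a Fermi sea when it is weak and decouples from it when it is strong. This many-body Zeno effect has been studied for local losses [1] and for local dephasing [2].

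Chaudhari, Kelly, Valencia-Tortora and Marino [3] showed numerically that the crossover between the two regimes is visible in the entanglement of a noise-driven XX chain. They found linear growth of the trajectory entanglement entropy, at a speed that is non-monotonic in $\kappa$ and whose maximum shifts upwards with $\tau$. They proposed a quasi-particle ansatz in which the speed crosses over from $A\kappa^{\alpha}$ to $B\kappa^{-\beta}$, with undetermined constants and exponents.

Growth rates have been derived for impurities with particle loss, both in the averaged state [4] and, within a quasi-particle picture, along monitored trajectories [5]. Periodically driven impurities are treated in [6], and exact results for bulk noise appear in [7]. For a noisy impurity the scattering is random and inelastic, and we know of no derivation of the speed, or even of its existence.

In this work we prove that the speed $v(\kappa,\tau)$ exists, and we determine both of its asymptotic laws. For white noise, with $n$ the fermion filling and $\mathcal Z$ an explicit function of $n$,

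$$
v\simeq 2n(1-n)\,\kappa\ln\frac1\kappa\quad(\kappa\to0),\qquad v\simeq\frac{4\mathcal Z}{\kappa}\quad(\kappa\to\infty).
$$

Both laws are proved for finite $\tau$ as well. The main tool is a bound, valid for every driving signal, showing that the entropy is almost additive in time. It turns estimates at one finite time into statements about the long-time speed.

Several ideas have precedents. The decomposition of a driven Fermi sea into independent particle–hole events, and its link to entanglement, are known from mesoscopic transport [8, 9]. Entanglement across static defects is related to scattering data in [10]. Our time basis is a variant of the Lax–Phillips representation [11], and our strong-noise limit is a random analogue of the extended weak coupling limit [12].

## 2. Theoretical framework

### 2.1 Model

We take the isotropic chain, for which the entanglement results of [3] were obtained, on the infinite line:

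$$
H(t)=-\sum_{j\in\mathbb Z}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\right)+\sqrt\kappa\,\eta(t)\,\sigma^z_0,\qquad |h|<2 .
$$

The initial state is the ground state at $\kappa=0$. The noise is stationary, centred and Gaussian, with $\mathbb E\,\eta(t)\eta(s)=e^{-|t-s|/\tau}/2\tau$. Then $\tau=0$ is unit white noise and gives the Lindblad equation of [3]. (The finite-$\tau$ covariance written in [3] is twice ours, which amounts to $\kappa\to2\kappa$.) We write $S_L(t)$ for the entanglement entropy, in nats, of the block $[0,L]$ along one trajectory.

After the Jordan–Wigner transformation, the one-particle Hamiltonian is, up to a constant,

$$
M_0+V(t)\Pi,\qquad M_0=-2\sum_j\left(|j\rangle\langle j+1|+\text{h.c.}\right),\quad \Pi=|0\rangle\langle0|,\quad V=-2\sqrt\kappa\,\eta .
$$

The initial correlation matrix is the projection $P$ on $|k|<k_F=\arccos(h/2)$, and $n=k_F/\pi$.

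Let $\phi(t)=\int_0^tV$. The propagator is $U(t)=e^{-i\phi(t)\Pi}\tilde U(t)$, where $\tilde U$ is generated by $e^{i\phi\Pi}M_0e^{-i\phi\Pi}$. This defines the dynamics for every continuous $\phi$, including Brownian paths. We will need

$$
q(u)=\tfrac12\operatorname{Var}\phi(u)=2\kappa\left[u-\tau\left(1-e^{-u/\tau}\right)\right].
$$

Below, $\|\cdot\|_p$ is the Schatten norm. Constants $C,c>0$ depend only on $h$. In sections 4.1 and 4.2 they may also depend on a fixed upper bound $\tau_0$ for $\tau$.

### 2.2 Entropy and singular values

Let $H_2(p)=-p\ln p-(1-p)\ln(1-p)$. For $0\le\sigma\le1$ put $y=\sqrt{1-\sigma^2}$ and $f(\sigma)=H_2\big((1-y)/2\big)$. For $\sigma>1$ put $f=\ln2$. On $(0,1)$,

$$
f'(\sigma)=\sigma\,\frac{\operatorname{artanh}y}{y},\qquad \sigma\ln\frac1\sigma\le f'(\sigma)\le\sigma\ln\frac e\sigma\le1. \tag{1}
$$

For a compact operator with singular values $\sigma_1\ge\sigma_2\ge\dots$, define $F(A)=\sum_jf(\sigma_j(A))$. It has three properties.

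- **(F1)** $|F(A)-F(B)|\le\|A-B\|_1$.
- **(F2)** If $\sigma_j(A),\sigma_j(B)\le N/j$ for all $j$, with $N\ge2$, then $|F(A)-F(B)|\le C\ln N\,(1+\|A\|_2+\|B\|_2)\,\|A-B\|_2$.
- **(F3)** A perturbation of rank $r$ changes $F$ by at most $r\ln2$.

Property (F3) follows from interlacing. Property (F1) follows from (1) and Mirsky's inequality $\sum_j|\sigma_j(A)-\sigma_j(B)|^p\le\|A-B\|_p^p$ [13].

For (F2), use Mirsky's inequality with $p=2$ and Cauchy–Schwarz. Put $s_j=\max(\sigma_j(A),\sigma_j(B))$. On $[0,s_j]$ we have $f'\le s_j\ln(eN^2)$ if $s_j\ge N^{-2}$, and $f'\le Cs_j^{3/4}$ otherwise. The second class contributes at most $C\sum_j\min(N^{-2},N/j)^{3/2}\le C$ to the sum of squares.

We also need a bound on the Hilbert matrix. Since $1/(j+j'-1)=\int_0^1z^{j-1}z^{j'-1}dz$ is an integral of rank-one matrices,

$$
\Big\|\Big(\tfrac1{j+j'-1}\Big)_{1\le j\le m,\ j'\ge1}\Big\|_1\le\int_0^1\frac{\min\big(m,(1-z^2)^{-1}\big)^{1/2}}{(1-z^2)^{1/2}}\,dz\le C\ln(2+m). \tag{2}
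$$

Call $X$ a sine kernel if its off-diagonal entries are $(e^{i\alpha(j-j')}-e^{i\beta(j-j')})/2\pi i(j-j')$. If $\chi$ projects on $m$ consecutive sites, (2) gives

$$
\|\chi X(1-\chi)\|_1\le C\ln(2+m). \tag{3}
$$

### 2.3 Structure of the dissipative impurity

The dynamics commutes with the reflection $j\to-j$, and the noise acts only on even wave functions. Let $M_D$ be $M_0$ with the two bonds at the origin removed. Let $P_D$ be its Fermi projection, with $P_D|0\rangle=0$. The method of images gives

$$
(P-P_D)_{jj'}=\frac{\sin k_F(|j|+|j'|)}{\pi(|j|+|j'|)}. \tag{4}
$$

**Lemma 1.** For every continuous $\phi$ and $1\le t\le L/5$,

$$
S_L(t)=F([P,U(t)])+O(\ln L)=F([P_D,U(t)])+O(\ln L).
$$

*Proof.* Write $X\sim X'$ if $\|X-X'\|_1\le C\ln L$, and let $\chi$ project on $[-L,L]$. By (2)–(4), the operators $\chi P(1-\chi)$, $\chi P_D(1-\chi)$ and $\chi(P-P_D)$ are all $\sim0$.

Consider any propagator with nearest-neighbour hopping of modulus at most 2. Conjugation by $e^{\pm j}$ bounds its matrix elements by $e^{4t\sinh1-|j-j'|}$, and $4\sinh1<5$. Put $Y=Ue^{iM_0t}$. The generator of $\tilde U$ differs from $M_0$ only at the origin, so Duhamel's formula gives $(1-\chi)(Y-1)\sim0\sim(Y-1)(1-\chi)$. The operator

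$$
D=UPU^\dagger-P=(Y-1)PY^\dagger+P(Y^\dagger-1)
$$

therefore satisfies $(1-\chi)D\sim(1-\chi)P\chi(Y^\dagger-1)\sim0$.

The same argument with $M_D$ applies to $D'=UP_DU^\dagger-P_D$. Moreover, $\chi U\sim\chi U\chi_{[-2L,2L]}$, so (2) and (4) give $\chi(D-D')\sim0$. Hence $D\sim D'$.

The entropy is $\sum H_2(p)$, summed over the eigenvalues $p$ of $Q=UPU^\dagger$ restricted to the block [14]. Since $Q^2=Q$, the off-diagonal block of $Q$ has singular values $\sqrt{p(1-p)}$. Thus $S_L=F\big(2\chi_{[0,L]}Q(1-\chi_{[0,L]})\big)$. By (3) and the above,

$$
\chi_{[0,L]}Q(1-\chi_{[0,L]})\sim\chi_{j\ge0}\,D\,\chi_{j<0}.
$$

Now $D$ vanishes on odd functions. So for $j,j'\ge1$, the number $2D_{j,-j'}$ is the matrix element of $D$ in the even basis $(|j\rangle+|-j\rangle)/\sqrt2$. By (F1), $S_L=F(D)+O(\ln L)$. Finally, $D=[U,P]U^\dagger$ and $D'=[U,P_D]U^\dagger$. ∎

From now on we work in the even sector. It consists of $|0\rangle$ and a half-line lead $\mathcal L$, whose first site we call $|1\rangle$. The two are coupled with amplitude $-\sqrt8$. We identify $\mathcal L$ with $L^2([-4,4],d\epsilon)$, so that $M_D=\epsilon$ and

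$$
|1\rangle=\sqrt{\rho_D(\epsilon)},\qquad\rho_D(\epsilon)=\frac{\sqrt{16-\epsilon^2}}{8\pi}.
$$

In the interaction picture with respect to $M_D+V\Pi$, the generator is

$$
\sqrt8\,\big(|0\rangle\langle\psi_t|+|\psi_t\rangle\langle0|\big),\qquad\psi_t=-e^{-i\phi(t)}e^{iM_Dt}|1\rangle. \tag{5}
$$

Let $W_I$ be its propagator over a half-open time interval $I$, and put

$$
\Sigma(I)=F([P_D,W_I]),\qquad\Sigma(T)=\Sigma([0,T)).
$$

The change of picture commutes with $P_D$. Hence $\Sigma(T)=F([P_D,U(T)])$, and $\Sigma(I)$ depends only on the increments of $\phi$ in $I$, covariantly under time shifts. By (F1), $\Sigma(I)\le C|I|$.

## 3. Linear growth in the XX chain with a noisy impurity

**Theorem 1.** For all $\kappa,\tau\ge0$ there is a number $v(\kappa,\tau)$ such that

$$
|\mathbb E\,S_L(t)-vt|\le C\,(t^{1/4}+\ln L)\qquad(1\le t\le L/5).
$$

Almost surely, $S_L(t)/t\to v$ as $t\to\infty$ with $L\ge5t$ and $\ln L=o(t)$.

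The theorem rests on the following deterministic statement.

**Lemma 2.** There is a constant $C_0$ with the following property. For every continuous $\phi$ and all disjoint intervals $I_k\subset[0,T)$ of length at least 1,

$$
\Sigma(T)\ge\sum_k\left(\Sigma(I_k)-C_0|I_k|^{1/4}\right).
$$

If the $I_k$ cover $[0,T)$, then also $\Sigma(T)\le\sum_k\left(\Sigma(I_k)+C_0|I_k|^{1/4}\right)$.

*Proof.* The functions $e_m=8^{-1/2}e^{i\epsilon m\pi/4}$, $m\in\mathbb Z$, form an orthonormal basis of $\mathcal L$ in which $P_D$ is a sine kernel. The Fourier transform of $(16-\epsilon^2)^{1/4}$ is proportional to $|u|^{-3/4}J_{3/4}(4|u|)$. Therefore, for every $\phi$,

$$
|\langle e_m,\psi_t\rangle|\le C\,(1+|t-m\pi/4|)^{-5/4}.
$$

Let $E_I$ project on the $e_m$ with $m\pi/4\in I$, and let $u$ be the distance from $t$ to the ends of $I$. For $t\in I$ we have $\|(1-E_I)\psi_t\|\le C(1+u)^{-3/4}$. For $t\notin I$ we have

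$$
\|E_I\psi_t\|\le C\min\big((1+u)^{-3/4},\,|I|^{1/2}(1+u)^{-5/4}\big).
$$

Both bounds integrate over $t$ to at most $C|I|^{1/4}$.

Write $X\approx X'$ if $\|X-X'\|_1\le C|I|^{1/4}$. Duhamel's formula for (5) gives the first two relations below, and (3) gives the third:

- $W_JE_I\approx E_I$ for every interval $J$ disjoint from $I$, however long;
- $W_I-1\approx E_I(W_I-1)E_I$, where the row and column of $|0\rangle$ cost $O(1)$;
- $[P_D,E_I]\approx0$.

Factor $W=W_{[0,T)}$ as $W_{\rm after}W_IW_{\rm before}$. Then

$$
WE_I\approx W_{\rm after}W_IE_I\approx W_{\rm after}E_IW_I\approx E_IW_I\approx W_IE_I .
$$

Consequently

$$
[P_D,W]E_I\approx[P_D,W_I]E_I\approx E_I[P_D,W_I]E_I\approx[P_D,W_I].
$$

The operators $E_{I_k}[P_D,W_{I_k}]E_{I_k}$ act on orthogonal subspaces. With $E=\sum_kE_{I_k}$, (F1) gives

$$
F([P_D,W]E)=\sum_k\Sigma(I_k)+O\Big(\sum_k|I_k|^{1/4}\Big).
$$

Multiplication by $E$ cannot increase singular values, which proves the lower bound. If the intervals cover $[0,T)$, then $E=E_{[0,T)}$ and $\|[P_D,W](1-E)\|_1\le CT^{1/4}\le C\sum_k|I_k|^{1/4}$. This proves the upper bound. ∎

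*Proof of Theorem 1.* Fix $T\ge1$. Cover $[0,t)$ by intervals of length $T$ and one last interval of length in $[T,2T)$. The increments of $\phi$ are stationary and mixing. By Lemma 2 and Birkhoff's theorem, the upper and lower limits of $\Sigma(t)/t$ almost surely lie within $C_0T^{-3/4}$ of $\mathbb E\Sigma(T)/T$. Letting $T\to\infty$ through the integers shows that a deterministic limit $v$ exists, and

$$
\left|v-\frac{\mathbb E\,\Sigma(T)}T\right|\le C_0T^{-3/4}\qquad(T\ge1). \tag{6}
$$

Lemma 1 completes the proof. ∎

## 4. The entanglement speed across the Zeno crossover

### 4.1 Heating regime

**Theorem 2.** As $\kappa\to0$, uniformly in $0\le\tau\le\tau_0$,

$$
v=2R(\tau)\,\kappa\ln\frac1\kappa+O(\kappa),\qquad R(\tau)=\frac1{\pi^2}\int_0^{k_F}\!dk\int_{k_F}^{\pi}\frac{dk'}{1+16\tau^2(\cos k-\cos k')^2}.
$$

In particular, $R(0)=n(1-n)$ and $R$ decreases with $\tau$.

*Proof.* Put $T=\kappa^{-4/3}$ and $\ell=\ln(1/\kappa)$. By (6) and Lemma 1, it suffices to compute $\mathbb E\,F([P,U(T)])$ with error $O(\kappa T)$.

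**Step 1: a gauge in which the perturbation is small.** Let $\xi(t)=\int_{-\infty}^te^{-(t-s)}d\phi(s)$. This stationary Gaussian process has spectral density

$$
\mathsf S(\omega)=\frac{4\kappa}{(1+\omega^2)(1+\omega^2\tau^2)}\le4\kappa .
$$

We have $U(t)=e^{-i\xi(t)\Pi}\hat U(t)e^{i\xi(0)\Pi}$, where $\hat U$ is generated by $e^{i\xi\Pi}M_0e^{-i\xi\Pi}+\xi\Pi=M_0+\mathcal V$. The perturbation acts on the span of $|0\rangle$ and $|1\rangle$, and

$$
\mathcal V=\xi\mathsf A+O(\xi^2),\qquad\mathsf A=\Pi+i[\Pi,M_0],\qquad\|\mathcal V\|\le C|\xi| .
$$

By (F3), replacing $U$ with $\hat U$ costs $O(1)$.

Let $\iota$ be the embedding of that span. On $L^2([0,T];\mathbb C^2)$, define $\Psi a=\int_0^Te^{iM_0t}\iota\,a(t)\,dt$. Let $g$ have kernel $-i\iota^\dagger e^{-iM_0(t-s)}\iota$ for $t>s$, and zero otherwise. The Dyson series reads

$$
e^{iM_0T}\hat U(T)=1-i\Psi\mathcal V(1-g\mathcal V)^{-1}\Psi^\dagger .
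$$

**Step 2: the Born approximation.** The kernels of $g$ and $\Psi^\dagger\Psi$ are combinations of Bessel functions, bounded by $C(1+|t-s|)^{-1/2}$. Write $\lesssim$ for inequality up to a constant and a power of $\ell$. Then

$$
\|g\|\le\|g\|_2\lesssim\kappa^{-2/3},\qquad\|\Psi\|\lesssim\kappa^{-1/3},\qquad\|\Psi\|_2\lesssim\kappa^{-2/3}.
$$

For deterministic operators $X_t$, the bound on $\mathsf S$ gives

$$
\mathbb E\Big\|\int\xi(t)X_t\,dt\Big\|_2^2\le4\kappa\int\|X_t\|_2^2\,dt. \tag{7}
$$

So each of $\Psi\xi\mathsf A\Psi^\dagger$, $\Psi\xi\mathsf Ag$, $g\xi\mathsf A\Psi^\dagger$ and $g\xi\mathsf Ag$ has mean square Hilbert–Schmidt norm at most $C\kappa T\ell^2$.

We use Gaussian concentration [15]: the norm of a centred Gaussian vector exceeds $x$ times its root mean square with probability at most $4e^{-x^2/8}$. We apply it to these four operators, and to $\sup|\xi|$ on each unit interval, whose root mean square is $O(\sqrt\kappa)$. Outside an event of probability $CTe^{-c\ell^2}$, the four norms are $\lesssim\kappa^{-1/6}$ and $\sup_{[0,T]}|\xi|\lesssim\kappa^{1/2}$. Adding the $O(\xi^2)$ part of $\mathcal V$ gives

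$$
\|g\mathcal Vg\|\lesssim\kappa^{-1/3},\qquad\|g\mathcal V\Psi^\dagger\|\lesssim\kappa^{-1/6},\qquad\|\Psi\mathcal Vg\|_2\lesssim\kappa^{-1/6}.
$$

Thus $\|(g\mathcal V)^2\|\lesssim\kappa^{1/6}$. The identity $(1-g\mathcal V)^{-1}=(1-(g\mathcal V)^2)^{-1}(1+g\mathcal V)$ then yields $\|(1-g\mathcal V)^{-1}\Psi^\dagger\|\lesssim\kappa^{-1/3}$.

The remainder after the Born term $\Psi\xi\mathsf A\Psi^\dagger$ is

$$
\Psi(\mathcal V-\xi\mathsf A)\Psi^\dagger+(\Psi\mathcal Vg)\,\mathcal V\,(1-g\mathcal V)^{-1}\Psi^\dagger .
$$

Its Hilbert–Schmidt norm is $\lesssim\kappa^{-1/3+1-2/3}+\kappa^{-1/6+1/2-1/3}=2$.

The commutators of $P$ with the exact propagator and with the Born term both have trace norm at most $C\int_0^T|\xi|$. Hence the exceptional event is negligible. On its complement, (F2) gives an error $\lesssim\kappa^{-1/6}=o(\kappa T)$. Therefore

$$
\mathbb E\,F([P,U(T)])=2\,\mathbb E\,F(\sqrt\kappa B)+o(\kappa T),\qquad B=\kappa^{-1/2}(1-P)\Psi\xi\mathsf A\Psi^\dagger P .
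$$

**Step 3: entropy of the Born term.** By (1), for all $x\ge0$,

$$
\left|f(\sqrt\kappa\,x)-\tfrac14\kappa\ell x^2\right|\le C\kappa(x+x^3).
$$

We need the first three Schatten norms of $B$. The trace norm bound above gives $\mathbb E\|B\|_1\le CT$.

For the third norm we use the non-commutative Khintchine inequality [16], which for a centred Gaussian operator states

$$
\mathbb E\|B\|_3^3\le C\left[\operatorname{Tr}(\mathbb E BB^\dagger)^{3/2}+\operatorname{Tr}(\mathbb E B^\dagger B)^{3/2}\right].
$$

As in (7), both averages are bounded by compressions of $C\Psi\Psi^\dagger$. The spectral density of $|0\rangle$ for $M_0$ is $\rho(\epsilon)=1/(\pi\sqrt{16-\epsilon^2})$, and $|1\rangle=-M_0|0\rangle/\sqrt8$. The Kato–Seiler–Simon inequality $\|a(x)b(-i\partial)\|_p\le\|a\|_p\|b\|_p$, valid for $p\ge2$ [17], gives $\|\Psi\|_3^3\le CT\int\rho^{3/2}\le CT$. So $\mathbb E\|B\|_3^3\le CT$.

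Finally, $|\langle\epsilon'|\mathsf A|\epsilon\rangle|^2=(1+\omega^2)\rho(\epsilon)\rho(\epsilon')$ with $\omega=\epsilon'-\epsilon$. Also $\mathbb E|\int_0^T\xi e^{i\omega t}dt|^2=T\,\mathsf S(\omega)+O(\kappa)$. Hence $\mathbb E\|B\|_2^2=4TR(\tau)+O(1)$, and the theorem follows. ∎

### 4.2 Zeno regime

Two quantities control the strong-noise limit. The first is the coherence time of the impurity spin,

$$
\mu=\int_0^\infty e^{-q(u)}du .
$$

The second is the weight of the filled states at the end of the lead,

$$
\nu_-=\langle1|P_D|1\rangle=\frac{k_F-\sin k_F\cos k_F}{\pi}.
$$

Put $\nu_+=1-\nu_-$ and $b=|1-2\nu_-|$.

**Theorem 3.** As $\kappa\to\infty$, uniformly in $0\le\tau\le\tau_0$,

$$
v=8\mu\,\mathcal Z\left[1+O\big(\mu^{1/4}\ln^2\mu\big)\right],\qquad\mathcal Z=1-\mathbf E(b)+(1-b^2)\,\mathbf K(b).
$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $b$. In particular,

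$$
v\simeq\frac{4\mathcal Z}\kappa\quad(\tau=0),\qquad v\simeq4\mathcal Z\sqrt{\frac{\pi\tau}\kappa}\quad(\tau>0\text{ fixed}).
$$

At half filling, $\mathcal Z=1$.

Throughout this subsection,

$$
T=\mu^{-2},\qquad\ell=\ln(1/\mu),\qquad\Gamma=8\mu,\qquad\Gamma_\pm=2\Gamma\nu_\pm .
$$

Define $\Phi:L^2(0,T)\to\mathcal L$ by $\Phi a=\sqrt8\int_0^T\psi_t\,a(t)\,dt$. Put $\Phi_-=P_D\Phi$ and $\Phi_+=\Phi-\Phi_-$. The operators $K_\pm=\Phi_\pm^\dagger\Phi_\pm$ have kernels

$$
k_\pm(t-s)\,e^{i(\phi(t)-\phi(s))},\qquad k_\pm(u)=8\int_\pm\rho_D(\epsilon)\,e^{-i\epsilon u}d\epsilon,
$$

where the integral runs over empty $(+)$ or filled $(-)$ energies. Let $K_R$ be the part of $K_++K_-$ with $t>s$.

Eliminating the lead from (5) shows that the lead-to-lead block of $W_{[0,T)}$ is $1-\Phi G\Phi^\dagger$. Here $a=Gx$ is the solution of $\dot a+K_Ra=x$ with $a(0)=0$. By (F3),

$$
\Sigma(T)=F(\Phi_+G\Phi_-^\dagger)+F(\Phi_-G\Phi_+^\dagger)+O(1). \tag{8}
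$$

Let $\Lambda$ be diagonal in the basis $T^{-1/2}e^{i\omega t}$, $\omega\in(2\pi/T)\mathbb Z$, with $\Lambda^2=w_\omega=(\Gamma^2+\omega^2)^{-1/2}$. In this weighted sense, the three random kernels are close to constants.

**Lemma 3.** For $(K,\bar k)=(K_\pm,\Gamma_\pm)$ or $(K_R,\Gamma)$,

$$
\mathbb E\|\Lambda(K-\bar k)\Lambda\|_2^2\le C\ell^4 .
$$

*Proof.* Write the kernel as $k(t-s)e^{i(\phi(t)-\phi(s))}$. Since $\rho_D$ has bounded variation, $|k(u)|\le C/(1+|u|)$. Also $k$ is Lipschitz on each side of 0. The function $q$ is convex with $q(0)=0$, hence superadditive. This gives $\int_0^\infty ue^{-q}\le\mu^2$ and $\int_0^\infty e^{-q/2}\le2\mu$.

**Mean.** The matrix elements satisfy

$$
\mathbb EK_{\omega\omega'}=\delta_{\omega\omega'}\hat k(\omega)+O(\mu^2/T),\qquad\hat k(\omega)=\int k(u)\,e^{-q(|u|)-i\omega u}du .
$$

We have $|\hat k(\omega)-\bar k|\le C\min\big(\mu,\mu^2(1+|\omega|)\big)$. Therefore $\sum_\omega w_\omega^2|\hat k(\omega)-\bar k|^2\le C\mu^3T$.

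**Variance.** Put $X=\phi(t)-\phi(s)$ and $X'=\phi(t')-\phi(s')$. Then

$$
\operatorname{Var}K_{\omega\omega'}\le T^{-2}\int_{[0,T]^4}|k(t-s)\,k(t'-s')|\;\mathcal C,\qquad\mathcal C=|\operatorname{Cov}(e^{iX},e^{iX'})| .
$$

Order the four times. Call the successive gaps $u_1,r,u_2$, and call the increments of $\phi$ over them $X_1,X_r,X_2$. Up to an overall sign, $X-X'$ is one of

$$
X_1+X_2,\qquad X_1-X_2,\qquad X_1+2X_r+X_2 .
$$

All increments have non-negative covariances. By the Markov property of $V$, the correlation coefficient of $X_1$ and $X_2$ is at most $\varrho=e^{-r/\tau}$, with $\varrho=0$ for white noise. Put $\bar q=q(u_1)+q(u_2)$. In every case $|\mathbb Ee^{iX}\,\mathbb Ee^{iX'}|\le e^{-\bar q}$, by superadditivity.

The interval between $s$ and $t$ and the interval between $s'$ and $t'$ can lie in three relative positions. The combination $X_1-X_2$ does not occur when they are nested. The Gaussian formula for $\mathbb Ee^{i(X-X')}$ gives the following bounds.

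| Position | Bound on the product of kernels | Bound on $\mathcal C$ |
|---|---|---|
| nested | $C(1+r)^{-2}$ | $2e^{-\bar q}$ |
| crossing | $C(1+u_1+r)^{-1}(1+u_2+r)^{-1}$ | $2e^{-(1-\varrho)\bar q}$ |
| disjoint | $C(1+u_1)^{-1}(1+u_2)^{-1}$ | $\min(2,\varrho\bar q)\,e^{-(1-\varrho)\bar q}$ |

We integrate over $u_1,u_2,r$. The nested case gives $C\mu^2$. For the other two cases we distinguish three ranges of $r$.

- If $r\ge\tau$, then $1-\varrho>0.6$. The factor $(1+r)^{-2}$ or $\varrho$ is integrable in $r$, so this range gives $C\mu^2$.
- If $r\le\mu^2$, the bound $\mathcal C\le2$ gives $C\mu^2\ln^2T$.
- If $\mu^2\le r\le\tau$, then $1-\varrho\ge r/2\tau$. We have $q(u)\ge c\kappa\min(u,u^2/\tau)$. Also $q(u)\le\kappa u^2/\tau$, which implies $\tau/\kappa\le C\mu^2$. Hence
$$
\int_0^\infty e^{-rq(u)/2\tau}du\le C\Big(\frac\tau{\kappa r}+\frac\tau{\sqrt{\kappa r}}\Big)\le\frac{C\mu}{\sqrt r}.
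$$
Squaring and integrating over $r$ gives $C\mu^2\ell$.

The remaining integration, over the earliest time, gives a factor $T$. So $\operatorname{Var}K_{\omega\omega'}\le C\mu^2\ell^2/T$.

**Summation.** Let $\Omega=\mu^{-3}$. Since $\sum_{|\omega|\le\Omega}w_\omega\le CT\ell$, the entries with $|\omega|,|\omega'|\le\Omega$ contribute at most $C\mu^2T\ell^4=C\ell^4$. The other entries contribute at most $2\|K\|_2^2/(\Gamma\Omega)+C\bar k^2T/\Omega\le C$, because $\|K\|_2^2\le CT$. ∎

*Proof of Theorem 3.* Put

$$
\Delta=\Lambda(K_R-\Gamma)\Lambda,\qquad X_\pm=\Lambda K_\pm\Lambda,\qquad Y_\pm=\Gamma_\pm\Lambda^2,
$$

and $\zeta^2=\|\Delta\|_2^2+\sum_\pm\|X_\pm-Y_\pm\|_2^2$. Lemma 3 says that $\mathbb E\zeta^2\le C\ell^4$.

**Step 1: removing large fluctuations.** Split $\Delta=\Delta'+\Delta''$, where $\Delta''$ carries the singular values above $1/2$. Its rank is at most $4\zeta^2$. Let $\Theta$ be the unitary multiplier $(i\omega+\Gamma)w_\omega$, and put $\mathcal N=(\Theta+\Delta')^{-1}$. Then $\|\mathcal N\|\le2$ and $\|\mathcal N-\Theta^{-1}\|_2\le2\zeta$.

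Suppose that $\Delta''\mathcal N\Lambda x=0$. Then $a=\Lambda\mathcal N\Lambda x$ satisfies $a=(\partial_t+\Gamma)^{-1}\big(x-(K_R-\Gamma)a\big)$, with periodic boundary conditions. So $\dot a+K_Ra=x$. If also $a(0)=0$, then $a=Gx$. Thus $G-\Lambda\mathcal N\Lambda$ has rank at most $4\zeta^2+1$.

By (F3) and the polar decomposition of $\Phi_\pm\Lambda$,

$$
F(\Phi_+G\Phi_-^\dagger)=F(A)+O(1+\zeta^2),\qquad A=X_+^{1/2}\mathcal NX_-^{1/2}.
$$

**Step 2: averaging.** Let $A_0=Y_+^{1/2}\Theta^{-1}Y_-^{1/2}$. Its singular values are $\sqrt{\Gamma_+\Gamma_-}\,w_\omega$. We have $\|Y_\pm\|\le2$, and $\|Y_\pm\|_2$ and $\|A_0\|_2$ are at most $C\mu^{-1/2}$. Write

$$
A-A_0=(X_+^{1/2}-Y_+^{1/2})\mathcal NX_-^{1/2}+Y_+^{1/2}\mathcal N(X_-^{1/2}-Y_-^{1/2})+Y_+^{1/2}(\mathcal N-\Theta^{-1})Y_-^{1/2}.
$$

For positive operators, the Birman–Koplienko–Solomyak inequality gives $\|X^{1/2}-Y^{1/2}\|_4^2\le\|X-Y\|_2$ [18]. Together with Hölder's inequality, it yields

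$$
\|A-A_0\|_2^2\le C(\zeta\mu^{-1/2}+\zeta^2).
$$

Also $\operatorname{Tr}X_\pm\le8T/\Gamma$, so $\|A\|_1\le16T/\Gamma$, while $\sigma_j(A_0)\le C\mu T/j$. We may therefore apply (F2) with $N=C\mu^{-3}$, which gives

$$
\mathbb E|F(A)-F(A_0)|\le C\ell^2\mu^{-3/4}=C\ell^2\mu^{1/4}\cdot\mu T .
$$

The second term of (8) is treated in the same way. The sum over $\omega$ in $F(A_0)$ has a bounded unimodal summand, so it equals its integral up to $O(1)$. With (6), we obtain

$$
v=\frac\Gamma\pi\,\mathcal I+O(\mu^{5/4}\ell^2),\qquad\mathcal I=\int_{-\infty}^\infty f\Big(\sqrt{\frac{1-b^2}{1+x^2}}\Big)dx. \tag{9}
$$

**Step 3: the integral.** Substitute $x=\cot\alpha$, integrate by parts, and use (1) together with $\operatorname{artanh}(y)/y=\int_0^1dz/(1-y^2z^2)$. With $z_1=\sqrt{1-z^2}$ and $z_2=\sqrt{1-b^2z^2}$,

$$
\mathcal I=2(1-b^2)\int_0^1dz\int_0^{\pi/2}\frac{\cos^2\alpha\,d\alpha}{z_1^2\cos^2\alpha+z_2^2\sin^2\alpha}=\pi\int_0^1\frac{z_2-z_1}{z_1z^2}\,dz .
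$$

The last integrand equals $\frac d{dz}\frac{1-z_1z_2}z-b^2\frac{z_1}{z_2}$. Since $b^2\int_0^1(z_1/z_2)\,dz=\mathbf E-(1-b^2)\mathbf K$, we get $\mathcal I=\pi\mathcal Z>0$.

The two special cases follow from $\mu=1/2\kappa$ at $\tau=0$, and from $\mu\simeq\frac12\sqrt{\pi\tau/\kappa}$ for $\kappa\tau\gg1$. ∎

Equation (9) has a simple reading. The strongly driven site acts as a resonant level, filled at rate $\Gamma_-$ and emptied at rate $\Gamma_+$. On resonance it converts a filled mode into an empty one with probability $4\nu_+\nu_-$, however large $\kappa$ is. The Zeno effect narrows the resonance without lowering its height, and for this reason no logarithm appears in Theorem 3.

### 4.3 The crossover and the noise correlation time

**Theorem 4.** The speed $v$ is continuous in $(\kappa,\tau)$ and strictly positive for $\kappa>0$. For every $\tau$ it attains its maximum at some finite $\kappa_*>0$. For $\tau\ge1$, every such maximiser satisfies $\kappa_*\ge c\,\tau^{1/3}$.

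*Proof.* **Continuity.** By (F1) and Duhamel's formula for (5), the values of $\Sigma(T)$ for two signals differ by at most $C\int_0^T|\phi-\phi'|$. Building all the noises from one Brownian motion shows that $\mathbb E\Sigma(T)$ is continuous in $(\kappa,\tau)$. By (6), $v$ is a uniform limit of continuous functions.

**Positivity.** Apply the lower bound of Lemma 2 to those intervals $[mT,(m+1)T)$ whose term is positive. Birkhoff's theorem gives

$$
v\ge T^{-1}\,\mathbb E\big(\Sigma(T)-C_0T^{1/4}\big)_+ . \tag{10}
$$

By Theorem 2, $v>0$ for some white noise. By (6), there are then a time $T_0$ and a continuous path on which $\Sigma(T_0)>C_0T_0^{1/4}+1$. The paths with this property form a non-empty open set $\mathcal O$, which does not depend on $\kappa$ or $\tau$.

For every $\kappa>0$, the Gaussian law of $\phi$ has full support among continuous paths starting at 0. So (10) gives $v\ge\Pr(\mathcal O)/T_0>0$. By Theorems 2 and 3, $v$ tends to zero at both ends of the $\kappa$ axis, so a maximum exists.

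**Height of the maximum.** Take $\kappa=\tau^2$ with $\tau\ge1$. Then $dV=-V\,dt/\tau+2\,d\mathsf B$, with $\mathsf B$ a standard Brownian motion, and $\Pr(|V(0)|\le1)\ge c\tau^{-1/2}$.

Conditionally on $V(0)=x$, the law of $\phi$ still has full support. It depends weakly continuously on $(x,1/\tau)\in[-1,1]\times[0,1]$. The conditional probability of $\mathcal O$ is therefore positive and lower semicontinuous on a compact set, hence bounded below. Thus

$$
\max_\kappa v(\kappa,\tau)\ge c\,\tau^{-1/2}. \tag{11}
$$

**Slow noise.** Consider first a constant potential $V_0$. Let $\vartheta\in C_c^\infty$, with $0\le\vartheta\le1$, agree on the band with the Fermi step outside an interval of length $\delta$. The difference $\vartheta(M_0)-\vartheta(M_0+V_0\Pi)$ is trace class, by the Fourier representation of $\vartheta$ and Duhamel's formula. So $\|[\vartheta(M_0),U(t)]\|_1$ is bounded in $t$. Moreover,

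$$
\|[P-\vartheta(M_0),U(t)]\|_1\le2|V_0|\,t\,\big\|(P-\vartheta(M_0))|0\rangle\big\|\le C|V_0|\,t\sqrt\delta .
$$

Since $\delta$ is arbitrary, Lemma 1 gives $\Sigma(t)/t\to0$. Lemma 2 then forces $\Sigma(T)\le C_0T^{1/4}$ for all $T\ge1$ and all $V_0$.

For the actual noise, put $d=\kappa/\tau^2$. Then $\mathbb E|V(t)-V(0)|\le2\sqrt{dt}$. Comparing with the frozen potential $V(0)$ through (F1), and using (6), gives

$$
v\le C\big(T^{-3/4}+\sqrt{dT}\big).
$$

For $d\le1$ we choose $T=d^{-2/5}$ and get $v\le Cd^{3/10}$. By (11), a maximiser must have $d\ge c\tau^{-5/3}$, that is, $\kappa_*\ge c\tau^{1/3}$. ∎

## 5. Conclusions

The three numerical observations of [3] are now theorems for the infinite chain: the entropy grows linearly, its speed has a Zeno crossover, and the crossover moves to stronger noise at large $\tau$. The ansatz of [3], however, needs two corrections.

- The heating regime has no exponent $\alpha$, because the speed is proportional to $\kappa\ln(1/\kappa)$.
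- The Zeno exponent depends on the colour of the noise. It is $\beta=1$ at $\tau=0$ and $\beta=1/2$ for every $\tau>0$. Theorem 3 is uniform in $\tau$, so the single function $\mu(\kappa,\tau)$ describes the passage between the two at $\kappa\tau\sim1$.

For the field $h=\sqrt2$ used in [3], the white-noise laws are $v\simeq\frac38\kappa\ln(1/\kappa)$ and $v\simeq4\mathcal Z/\kappa$, with $b=\frac12+\frac1\pi$.

The Zeno law also separates noise from loss. For a loss rate $\gamma$, the entropy found in [4] vanishes as $\ln\gamma/\gamma$, because every mode is absorbed with a small probability. Under noise, a narrow band of modes is scattered with probability of order one, and the logarithm is absent.

Some questions remain open. We have no closed form for $v$ at intermediate $\kappa$, where (6) only gives an approximation with a controlled error. We have not shown that the maximum is unique, and we do not claim that the exponent $1/3$ is optimal. The anisotropic XY chain is not covered, because there the noise couples to both reflection sectors.
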